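\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Self-consistent state and detector tomography with a nearly minimal
number of measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how many known unitary transformations are needed to
characterize both an unknown $d$-dimensional quantum state and an unknown
positive-operator-valued measure (POVM), up to a choice of gauge. If the POVM
has $r+1$ linearly independent elements, the minimum is
$\max\{2d^2,\,2d^2(1+1/r)-r\}$ to within $O(\log d)$, uniformly in $r$.
Random unitaries attain this number. Linear inversion, by comparison, uses
about $d^4$. In large dimensions the minimum for a $d$-outcome detector is
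$2d^2+d$ to within two. For a single qubit we find that the exact minima for
two, three and four independent outcomes are nine, six and five, and we give
explicit settings. If the last setting is chosen adaptively, seven are enough
for a two-outcome detector.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Quantum devices are commonly characterized by tomography. State tomography
relies on a calibrated detector \cite{paris}, while detector tomography relies
on calibrated states \cite{lundeen}. When neither is available, the state and
the positive-operator-valued measure (POVM) of the detector must be found
self-consistently. Gate-set tomography does this without trusting any
operation \cite{nielsen}. Fewer measurements are needed if the unitary
transformations applied between preparation and detection are known. Keith
\textit{et al.}\ combined such transformations with one known state
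\cite{keith}.

Stephens \textit{et al.}\ removed the need for a known state \cite{stephens}.
For a qubit and a two-outcome POVM they used ten settings, which determine by
linear inversion the bias of the detector and the nine products of state and
detector components. They noted that seven settings work for most states and
POVMs, but that a given set of seven can fail.

Two later techniques apply in any dimension $d$. Jayakumar \textit{et al.}\
considered a known POVM followed by unknown classical noise, and showed that
only one gauge parameter is left undetermined \cite{jayakumar}. For readout in
a basis, their deterministic algorithm isolates $(d-1)(d^2-1)$ linear
combinations of the data, and so uses at least that many unitaries. Xiao
\textit{et al.}\ allowed an arbitrary unknown POVM \cite{xiao}. Their
condition of informational completeness requires at least $(d^2-1)^2$ known
processes. To our knowledge the number of settings that is actually necessary
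has not been found, even for a qubit.

Here we find this number to within $O(\log d)$, for every dimension and every
number of independent outcomes. It lies between about $2d^2$ and $4d^2$. For a
qubit, and for three-outcome detectors in odd dimensions $d\ge9$, we find it
exactly. As in Ref.~\cite{stephens}, a ``measurement'' means one setting for
which the outcome probabilities are recorded. Our schemes must work for
\emph{every} state that is not maximally mixed, so there are no exceptional
cases.

For two outcomes the problem is closely related to recovering a real
$n\times n$ matrix of rank one. There $4n-4$ generic linear measurements are
known to suffice \cite{eldar,xu,kech}, and to be necessary when $n-1$ is a
power of two \cite{xu}. Dimension counts have also been given for measurements
drawn from an algebraic variety \cite{wangxu,gesmundo}, and for blind
calibration from several signals \cite{li}. Topological lower bounds were
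brought to tomography by Heinosaari, Mazzarella and Wolf \cite{heinosaari}. We
use these ideas. Our contribution is the tradeoff between outcomes and
settings. This requires a lower bound that accounts for all outcomes sharing
one state, and a proof that unitaries, which form a very small subset of all
linear maps, are enough to attain it.

\section{Theory}

\subsection{Operators and probabilities}

Let $n=d^2-1$, and let $\hat\sigma_1,\dots,\hat\sigma_n$ be an orthonormal
basis of the traceless Hermitian operators. We write the state and the POVM
elements as
\begin{equation}
\hat\rho=\frac{\hat1}{d}+p\cdot\hat\sigma,\qquad
\hat\Pi_i=u_i\hat1+w_i\cdot\hat\sigma ,
\end{equation}
where $p,w_i\in\mathbb R^n$, $\sum_iu_i=1$ and $\sum_iw_i=0$. We call the
dimension of the span of the $w_i$'s the \emph{rank} of the detector. It is one
less than the number of linearly independent POVM elements. A nontrivial
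two-outcome detector has rank 1, readout in a basis has rank $d-1$, and an
informationally complete detector has rank $n$.

Suppose there are $m=M+1$ settings $\hat U_0,\dots,\hat U_M$. Conjugation by
$\hat U_j$ acts on $p$ as an orthogonal matrix $R_j$. With
$\langle X,Y\rangle=\Tr(X^TY)$, the probability of outcome $i$ at setting $j$
is
\begin{equation}
P_{i,j}=u_i+\langle X_i,R_j\rangle,\qquad X_i=w_ip^T .
\label{eq:prob}
\end{equation}
The substitution $p\to\lambda p$, $w_i\to w_i/\lambda$ with $\lambda\ne0$
leaves all probabilities unchanged. This is the gauge freedom of
Refs.~\cite{stephens,jayakumar}. When the $X_i$'s are not all zero, knowing the
$u_i$'s and $X_i$'s is the same as knowing the state and the POVM up to gauge.
When $p=0$, nothing can be learned about the $w_i$'s.

\subsection{\label{sec:crit}Self-consistent tomography}

We say that a list of settings is \emph{$r$-complete} if the probabilities
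determine, up to gauge, every pair consisting of a state with $p\ne0$ and a
POVM of rank at least $r$. The pair must be distinguished from all other states
and POVMs with the same set of outcomes. Let $m(d,r)$ be the length of the
shortest $r$-complete list, for $1\le r\le n$. It does not increase with $r$.

Subtracting the data at setting 0 eliminates $u_i$, and leaves the linear map
\begin{equation}
A(X)=\big(\langle X,R_j-R_0\rangle\big)_{j=1}^{M}.
\end{equation}
For a two-dimensional subspace $\gamma\subset\mathbb R^n$, let $V_\gamma$ be
the $2n$-dimensional space of matrices whose rows lie in $\gamma$. A list is
$r$-complete if and only if
\begin{enumerate}
\item[(i)] $\ker A$ contains no matrix of rank one, and
\item[(ii)] $\dim(\ker A\cap V_\gamma)<r$ for every $\gamma$.
\end{enumerate}

To see that these conditions are sufficient, suppose a second pair (primed)
gives the same probabilities. Then every $w_ip^T-w_i'p'^T$ lies in $\ker A$. If
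$p'$ is a multiple of $p$, these matrices have rank at most one and vanish by
(i). Hence $X_i=X_i'$, and $u_i=u_i'$ by Eq.~(\ref{eq:prob}). Otherwise $p$ and
$p'$ span a plane $\gamma$. Multiplying the matrices by a vector $y$ with
$p\cdot y=1$ and $p'\cdot y=0$ returns the $w_i$'s. They therefore span at
least $r$ dimensions of $\ker A\cap V_\gamma$, contrary to (ii).

Conversely, suppose $A(w_0p^T)=0$ with $w_0,p\neq0$. Choose independent vectors
$w_1,\dots,w_r$, and form the primed pair by adding a small multiple of $w_0$
to $w_1$. If instead (i) holds and (ii) fails, choose $r$ independent matrices
$w_ip^T-w_i'p'^T$ in $\ker A\cap V_\gamma$, where $p,p'$ span $\gamma$. By (i),
the $w_i$'s are independent, and so are the $w_i'$'s. In either case add an
outcome with $w_{r+1}=-\sum_iw_i$ and $w_{r+1}'=-\sum_iw_i'$, and set
\begin{equation}
u_i=\frac1{r+1},\qquad u_i'=u_i+\langle X_i-X_i',R_0\rangle .
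\end{equation}
If all the vectors are first scaled by a small common factor, all the operators
are positive. This gives two inequivalent pairs, each with $r+1$ outcomes and
rank $r$, that have identical probabilities.

\subsection{\label{sec:main}Number of measurements}

Define
\begin{subequations}
\label{eq:mstar}
\begin{align}
c_*&=\lceil(2n-3)/r\rceil,\\
m_*&=\max\{2n,\;2n-r+1+c_*\}.
\end{align}
\end{subequations}
The two terms in $m_*$ come from conditions (i) and (ii). Our main result
consists of the following bounds.

First, for all $d\ge2$ and $1\le r\le n$,
\begin{equation}
m(d,r)\ge m_*-12\log_2d .
\label{eq:lower}
\end{equation}
If $r$ is even we also have
\begin{equation}
m(d,r)\ge
\begin{cases}
2n-r+1+c_*,& c_*\text{ odd},\\
2n-r+c_*,& c_*\text{ even}.
\end{cases}
\label{eq:even}
\end{equation}

Second, if $r\le\lceil d/8\rceil$ or $d\ge1200$, then $m_*$ independent
Haar-random unitaries are $r$-complete with probability one. In particular,
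\begin{equation}
m(d,r)\le m_* .
\label{eq:upper}
\end{equation}
In the remaining cases the same is true after $c_*$ is replaced by
$\lceil(2n-3)/\lceil d/8\rceil\rceil$, which adds at most $16d$ settings.

The upper bounds are proved in Appendix~\ref{app:upper}, and the lower bounds
in Appendix~\ref{app:lower}. Only finitely many $d$ have cases that are not
covered by Eq.~(\ref{eq:upper}), so
\begin{equation}
m(d,r)=\max\Big\{2d^2,\;2d^2\Big(1+\frac1r\Big)-r\Big\}+O(\log d)
\label{eq:asym}
\end{equation}
with a constant that is independent of $r$.

Table~\ref{tab:1} lists some consequences. For $r=2$ and odd $d$, the number
$c_*=d^2-2$ is odd, so Eqs.~(\ref{eq:even}) and (\ref{eq:upper}) coincide. For
$r=d-1$ and $d\geq 5$ we have $c_*=2d+2$. The lower bound in that row follows
from Eq.~(\ref{eq:even}), applied at $r=d-1$ if $d$ is odd and at $r=d$ if $d$
is even. Note that additional outcomes can save only about a factor of two, and
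that the saving is essentially complete once $r\approx\sqrt2\,d$.

\begin{table*}
\caption{\label{tab:1}Bounds on the minimum number of settings $m(d,r)$. The
qubit values are derived in Sec.~\ref{sec:qubit}.}
\begin{ruledtabular}
\begin{tabular}{cccc}
Detector rank&Dimension&Necessary&Sufficient\\ \hline
$1,\ 2,\ 3$&$d=2$&$9,\ 6,\ 5$&$9,\ 6,\ 5$\\
$1$&all $d$&$4d^2-7-12\log_2d$&$4d^2-7$\\
$2$&odd $d\ge9$&$3d^2-5$&$3d^2-5$\\
$d-1$&$d\ge1200$&$2d^2+d-2$&$2d^2+d+2$\\
$r\ge3d/2$&$d\ge1200$&$2d^2-2-12\log_2d$&$2d^2-2$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{\label{sec:adapt}Adaptive measurements}

If the last setting may depend on the earlier data, $2d^2-1$ settings are
enough for any detector of nonzero rank. Begin with $2n$ random unitaries.
Appendix~\ref{app:upper} shows that $\ker A$ then contains no rank-one matrix,
even a complex one. It follows that only finitely many matrices of rank at most
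one are consistent with the data for each outcome. Otherwise they would form an
unbounded complex variety, and normalizing an unbounded sequence in it would
give a rank-one limit in $\ker A$. For $X\ne0$ the quantity
$\langle X,R\rangle$ is a nonconstant analytic function of the unitary, so we
can choose one more setting that separates all of the candidates.

For two outcomes this is within one of the best possible. The allowed values of
$(u_1,X_1)$ form a semialgebraic set of dimension $2n$, and each setting has a
possible result that lowers the dimension by at most one. At least
$2n=2d^2-2$ settings are therefore needed in the worst case.

\section{\label{sec:qubit}Single-qubit measurements}

For a qubit $n=3$. A rotation by $\varphi$ about the unit vector $k$ is
\begin{equation}
R=I\cos\varphi+(1-\cos\varphi)kk^T+[k]\sin\varphi ,
\end{equation}
where $[k]y=k\times y$. We write $e_1,e_2,e_3$ for the coordinate axes.

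\subsection{Two outcomes}

Take the six rotations by $\pi$ about $e_a$ and $(e_a+e_b)/\sqrt2$ ($a<b$), and
the three rotations by $\pi/2$ about $e_a$. These are the ten settings of
Ref.~\cite{stephens} with the identity left out. Differences of the first six
span the traceless symmetric matrices, and the other three have independent
antisymmetric parts. Thus $\ker A$ is one dimensional. It is spanned by
\begin{equation}
N=\begin{pmatrix}1&1&-1\\-1&1&1\\1&-1&1\end{pmatrix},
\end{equation}
because $\langle N,R_j\rangle=-1$ for all nine settings. Since $\det N=4$, the
kernel contains no nonzero singular matrix, and the list is 1-complete.

The reconstruction has a closed form. Let $Y$ be any solution of the linear
equations $A(Y)=A(X)$, and let $Z$ be the traceless part of $N^{-1}Y$. Then
$N^{-1}X=Z+\lambda I$ for some $\lambda$. This matrix has rank one and trace
$3\lambda$, so $Z\neq0$ and $Z^2=\lambda Z+2\lambda^2I$. Taking the inner
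product with $Z$ gives
\begin{equation}
X=N\left(Z+\frac{\langle Z,Z^2\rangle}{\langle Z,Z\rangle}\,I\right),
\label{eq:closed}
\end{equation}
and $u$ follows from Eq.~(\ref{eq:prob}). The right-hand side is homogeneous of
degree one in $Z$, and smooth for $Z\ne0$. It is therefore a Lipschitz function
of the data, and errors in the probabilities produce proportionally bounded
errors in $X$.

With eight settings, $\ker A$ has dimension at least two. The determinant is an
odd function on a circle in this kernel, so it vanishes somewhere, and (ii)
fails. (The same parity argument appears in Ref.~\cite{xu}.) Hence $m(2,1)=9$.

Seven settings are enough if the last is adaptive. The six rotations by $\pi$
give the traceless part of $X+X^T$. The eigenvalues of $X+X^T$ are 0 and
$w\cdot p\pm|w||p|$, so the middle one is 0, and this fixes the trace. The
quadratic form $(w\cdot y)(p\cdot y)$ factors uniquely up to scaling and order,
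which leaves only the candidates $X$ and $X^T$. They give the same $u$. If they
differ, a rotation by $\pi/2$ about $k\propto w\times p$ distinguishes them,
because $\langle X-X^T,R\rangle=2w\cdot(k\times p)\neq0$.

\subsection{Three and four outcomes}

Condition (ii) requires $M\ge2n-r+1$. A qubit therefore needs at least six
settings for $r=2$, and at least five for $r=3$. Both numbers can be attained.

For $r=2$ use the six rotations by $\pi$. The kernel consists of the matrices
$\lambda I+[v]$, whose determinant is $\lambda(\lambda^2+|v|^2)$. Its nonzero
singular elements are the rank-two matrices $[v]$, and $[v]\in V_\gamma$ only
if $v$ is normal to $\gamma$. Conditions (i) and (ii) follow.

For $r=3$ use $R_0=I$ and the rotations by $\pi/2$ about the four axes
$k=(\pm1,\pm1,\pm1)/\sqrt3$ with $k_1k_2k_3>0$. The differences $R_j-I$ span
the four-dimensional space $L$ of matrices with
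\begin{equation}
B_{aa}=\lambda,\quad B_{ab}=(\tau-1)v_c,\quad B_{ba}=(\tau+1)v_c ,
\end{equation}
where $\tau=1/\sqrt3$ and $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. The
principal $2\times2$ minors are $\lambda^2+(1-\tau^2)v_c^2$, so $L$ contains no
rank-one matrix. Every nonzero matrix orthogonal to $V_\gamma$ has rank one.
Thus $A$ maps $V_\gamma$ onto $\mathbb R^4$ with a two-dimensional kernel, which
is (ii).

If $X\in\ker A$ has rank at most one, then $\Tr X=0$ and
$X_{ab}=\kappa X_{ba}$, with $\kappa=(1+\tau)/(1-\tau)>0$. Hence
$X_{aa}X_{bb}=\kappa X_{ba}^2\ge0$. Diagonal entries with nonnegative pairwise
products and zero sum must vanish, and then $X=0$. This is (i).

\section{Conclusions}

We have shown that self-consistent tomography with known unitaries takes
between about $2d^2$ and $4d^2$ settings. Equation~(\ref{eq:asym}) gives the
dependence on the number of independent outcomes, with a logarithmic error. For
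a qubit the minima are nine, six and five, and the first two are attained by
subsets of the rotations already implemented in Ref.~\cite{stephens}.

Our results concern exact probabilities and exactly known transformations.
Apart from Eq.~(\ref{eq:closed}) we have not analyzed statistical errors, and
we do not give an efficient reconstruction algorithm for large $d$. The exact
value of $m(d,r)$ remains open in general, and we have not optimized the
threshold $d\ge1200$ in Eq.~(\ref{eq:upper}).

\appendix

\section{\label{app:upper}Random unitary transformations}

Here we prove the upper bounds of Sec.~\ref{sec:main}.

\subsection{Complex settings}

We verify (i) and (ii) over $\mathbb C$, which implies them over $\mathbb R$.
Let $G=SL_d(\mathbb C)$, which has dimension $n$, and identify $\mathbb C^n$
with the traceless $d\times d$ matrices. Let $R(g)$ be the matrix of
conjugation by $g$, and put
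\begin{equation}
f_X(g)=\langle X,R(g)\rangle,\qquad f_{wp^T}(g)=\Tr(wgpg^{-1}).
\end{equation}
For settings $g_0,\dots,g_M$, we have $X\in\ker A$ exactly when
$f_X(g_j)=f_X(g_0)$ for all $j$. The function $f_X$ averages to zero over
$SU(d)$, and the $R(g)$ span all $n\times n$ matrices by Burnside's theorem.
Hence $f_X$ is nonconstant for $X\ne0$.

All sets below are constructible, and all dimensions are complex. A subset of
$G^{M+1}$ of positive codimension meets $SU(d)^{M+1}$ in a set of measure zero,
because $SU(d)$ is Zariski dense in $G$. It is therefore enough to show that
the lists that fail have positive codimension.

A fixed $X\ne0$ lies in $\ker A$ for a set of lists of codimension $M$.
Rank-one matrices, up to scale, have $2n-2$ parameters. So (i) holds
generically when $M\ge2n-1$, and we assume this from now on.

\subsection{Counting the failures}

To prove (ii) we need several functions $f_X$ to impose independent conditions
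on each $g_j$. This is not automatic. Following an idea of Birch \cite{birch},
we control it through their critical points. Let $\mathcal E_\delta$ be the
cone of matrices $X$ of rank at most two for which the critical set of $f_X$
has codimension at most $2\delta-2$ in $G$. Note that $\mathcal E_1=\{0\}$.

Let $K$ be a $\delta$-dimensional subspace of some $V_\gamma$, with
$K\cap\mathcal E_\delta=\{0\}$. Then every common level set of the functions
$f_X$, $X\in K$, has codimension at least $\delta$. Indeed, suppose one has a
component of dimension at least $n-\delta+1$. At each of its smooth points the
$\delta$ differentials are linearly dependent, so the point is critical for
some $[X]\in\mathbb P(K)$. Since $\dim\mathbb P(K)=\delta-1$, some $X$ has a
critical set of dimension at least $n-2\delta+2$, which is a contradiction.

In the next subsection we show that, for $\delta\ge1$,
\begin{subequations}
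\begin{align}
\dim\mathcal E_{\delta+1}&\le2n-1\qquad\text{if }\delta<d/8,
\label{eq:E1}\\
\dim\mathcal E_{\delta+1}&\le2n+12+2\delta+4d\big(\sqrt{12\delta}+6\big).
\label{eq:E2}
\end{align}
\end{subequations}
Now put $c=M-2n+r$, and suppose that an integer $q$ with $1\le q\le r$
satisfies
\begin{subequations}
\begin{align}
cq&>2n-4,\label{eq:c1}\\
\dim\mathcal E_{\delta+1}&\le M+c(\delta-1)\quad(1\le\delta<q).\label{eq:c2}
\end{align}
\end{subequations}
We claim that (ii) then holds generically.

Consider a list that satisfies (i), and for which $K=\ker A\cap V_\gamma$ has
dimension at least $r$. Let $K_j$ be the subspace of $V_\gamma$ annihilated by
the first $j$ components of $A$. It depends only on $\gamma$ and
$g_0,\dots,g_j$. The dimension starts at $2n$, falls by at most one at each
step, and ends at $r$ or more. So there is a set $J$ of $c$ indices with
$K_j=K_{j-1}$. For $j\in J$, the point $g_j$ lies in the common level set of
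$K_{j-1}$ that passes through $g_0$.

Let $\delta\le q$ be the largest integer with $K\cap\mathcal E_\delta=\{0\}$.
Since $K\subset K_{j-1}$, each of these level sets has codimension at least
$\delta$. There are finitely many choices of $J$ and $\delta$. We fix them, and
count dimensions by choosing $g_0,g_1,\dots$ in order.

If $\delta=q$, the lists that arise from a given $\gamma$ lie in a set of
codimension at least $cq$. The plane $\gamma$ has $2n-4$ parameters, so by
Eq.~(\ref{eq:c1}) all such lists together have positive codimension.

If $\delta<q$, then $K$ contains a nonzero $X\in\mathcal E_{\delta+1}$. By (i)
it has rank two, so it determines $\gamma$. Given $X$, each $g_j$ with
$j\notin J$, $j\geq1$, is confined to a level set of $f_X$. The total
codimension is at least $(M-c)+c\delta$. Up to scale, $X$ has
$\dim\mathcal E_{\delta+1}-1$ parameters, so by Eq.~(\ref{eq:c2}) these lists
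also have positive codimension. This proves the claim.

For any $d$ we may take $q=\min\{r,\lceil d/8\rceil\}$, since
Eq.~(\ref{eq:E1}) then implies Eq.~(\ref{eq:c2}). Equation~(\ref{eq:c1}) holds
when $M\ge2n-r+\lceil(2n-3)/q\rceil$. This gives Eq.~(\ref{eq:upper}) for
$r\le\lceil d/8\rceil$, as well as the weaker bound for the remaining cases.

Finally let $d\ge1200$ and $M=m_*-1$. We have $m_*=2n$ whenever
$r\ge\lfloor3d/2\rfloor$, so it is enough to treat $r\le3d/2$. Take $q=r$. From
$c\ge r-1$ and $cr\ge2n-3$ we get $c(c+1)\ge2d^2-5$, and hence $c\ge1.4d$. For
$\delta<d/8$ we use Eq.~(\ref{eq:E1}). Otherwise $150\le\delta<3d/2$, and
\begin{align}
13+2\delta+4d\big(\sqrt{12\delta}+6\big)
&\le d\big(4\sqrt{12\delta}+28\big)\nonumber\\
&\le1.4d(\delta-1).
\end{align}
Thus Eq.~(\ref{eq:E2}) implies Eq.~(\ref{eq:c2}), and Eq.~(\ref{eq:upper})
follows.

\subsection{Matrices with large critical sets}

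Put $k=2\delta$. Let $D_k$ be the set of $X$ of rank at most two for which the
identity is a critical point of $f_X$ with Hessian of rank at most $k$. On a
component of the critical set of codimension at most $k$, the Hessian has rank
at most $k$, because its kernel contains the tangent space. Moreover,
$f_X(g'g)=f_{XR(g)^T}(g')$. The pairs $(X,g)$ with such a critical point at $g$
therefore form a copy of $D_k\times G$. Each $X\in\mathcal E_{\delta+1}$ occurs
with a set of $g$'s of dimension at least $n-k$, so
\begin{equation}
\dim\mathcal E_{\delta+1}\le\dim D_k+k .
\label{eq:ED}
\end{equation}

Write $X=w\otimes p+w'\otimes p'\in D_k$. Expanding $f_X(e^H)$ to second order
gives the Hessian
\begin{equation}
\mathcal H(H,H')=\sum_\mu\Tr(A_\mu HB_\mu H'),
\end{equation}
where the $d\times d$ matrices $A_\mu,B_\mu$ are defined by
\begin{align}
\mathcal T&=\sum_\mu A_\mu\otimes B_\mu
=I\otimes S+S\otimes I-(X+X^T),\nonumber\\
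S&=\tfrac12(wp+pw+w'p'+p'w').
\end{align}
The form $\mathcal H$ vanishes when $H=I$, so its rank on all $d\times d$
matrices is still at most $k$. For a linear functional $\xi$ on matrices, write
$\mathcal T\xi=\sum_\mu\xi(B_\mu)A_\mu$. For columns $x,y$ and rows
$\alpha,\beta$ we have
\begin{equation}
\mathcal H(x\alpha,y\beta)=\beta\,(\mathcal T\xi)\,x,\qquad
\xi(B)=\alpha By .
\label{eq:block}
\end{equation}

Let $W=\ran X+\ran X^T$ and $W_+=\ran(X+X^T)$. Then $X\in W\otimes W$ and
$\dim W\le4$. The matrix $X$ maps $\ker(X+X^T)$ into $\ran X\cap\ran X^T$, and
the kernel of this map is $\ker X\cap\ker X^T$. Comparing dimensions gives
$\dim W-\dim W_+\le4-\dim W$. There are thus three possibilities:
\begin{enumerate}
\item[(a)] $W=W_+$;
\item[(b)] $1\le\dim W_+\le2$ and $\dim W=\dim W_++1$;
\item[(c)] $W_+=0$ and $\dim W\le2$.
\end{enumerate}
Let $\Lambda_t$ be the cone of traceless parts of $d\times d$ matrices of rank
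at most $t$. For $t\le d$ its dimension is at most $t(2d-t)$.

To prove Eq.~(\ref{eq:E1}), take $\alpha y=0$ in Eq.~(\ref{eq:block}). Then
$\mathcal T\xi=(\alpha Sy)I-(X+X^T)\xi$ has rank at most $k$, so
$(X+X^T)\xi\in\Lambda_k$. The matrices $y\alpha$ with $\alpha y=0$ span the
traceless matrices, and hence $W_+$ is spanned by elements of $\Lambda_k$. Here
$d\ge9$ and $k\le(d-1)/4$, so $\lambda=\dim\Lambda_k\le7d^2/16$.

We specify $X$ by a spanning set of $W$, each element taken up to scale,
together with the coefficients of $X$. In case (a) this takes at most
$4(\lambda-1)+16$ parameters, and in case (b) at most
$2(\lambda-1)+(n-1)+9$. In case (c), $X=w\otimes p-p\otimes w$, and the
identity is critical only if $wp=pw$. Commuting traceless pairs have dimension
$n+d-1$ \cite{motzkin}. For $d\ge9$ each of these three numbers is at most
$2n-1-k$. With Eq.~(\ref{eq:ED}), this proves Eq.~(\ref{eq:E1}).

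To prove Eq.~(\ref{eq:E2}) we use an argument familiar from the study of
locally linearly dependent operators \cite{bresar}. Let $\mathcal W$ be the
range of the symmetric tensor $\mathcal T$, and take the $A_\mu$ and the
$B_\mu$ to be bases of $\mathcal W$. Its dimension is $e\le\dim W_++2\le6$. Put
$h=\lceil\sqrt{k/6}\,\rceil$ and $t=6h\le\sqrt{12\delta}+6$.

Starting from $E_0=0$, choose $y_1,\dots,y_h\in\mathbb C^d$ in turn so that
each $E_j=E_{j-1}+\mathcal Wy_j$ has the largest possible dimension. Let
$N_j=\{B\in\mathcal W:By_j\in E_{j-1}\}$. Every $B\in N_j$ maps all of
$\mathbb C^d$ into $E_j$. Otherwise, if $By\notin E_j$, replacing $y_j$ by
$y_j+\epsilon y$ for small $\epsilon\ne0$ would increase $\dim E_j$. It follows
that $N_j\subset N_h$ for all $j$, and that the elements of $N_h$ have rank at
most $\dim E_h\le t$.

Let $\xi$ be a functional on $\mathcal W$ that vanishes on $N_h$. Since it
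vanishes on $N_i$, there is a row $\alpha_i$ that annihilates $E_{i-1}$ and
satisfies $\alpha_iBy_i=\xi(B)$ for all $B\in\mathcal W$. Evaluate $\mathcal H$
on $H=\sum_ix_i\alpha_i$ and $H'=\sum_jy_j\beta_j$. By Eq.~(\ref{eq:block}),
the resulting form in the $x_i$'s and $\beta_j$'s is block triangular, with $h$
diagonal blocks equal to $\mathcal T\xi$. Therefore
$\rank\mathcal T\xi\le k/h\le t$.

The matrices $\mathcal T\xi$ obtained in this way form a space of dimension
$e-\dim N_h$. Either this space or $N_h$ is thus a subspace
$L\subset\mathcal W$ of dimension at least $e/2$ whose elements have rank at
most $t$. Suppose $t<d$, so that $I\notin L$, and let $\pi$ denote the
traceless part. If $I\in\mathcal W$, the codimension of $\pi L$ in
$\pi\mathcal W$ is at most $e/2-1$. If not, it is at most $e/2$, and
$e\le\dim W_++1$. Since $W_+\subset\pi\mathcal W$, in both cases
$W_+\cap\pi L$ has codimension at most $\lceil\frac12\dim W_+\rceil$ in $W_+$.

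In each of the cases (a)--(c), it follows that $W$ is spanned by two arbitrary
elements and at most two elements of $\Lambda_t$. This is trivially true for
$t\ge d$ as well. Hence
\begin{equation}
\dim D_k\le2(n-1)+2(2td-1)+16 ,
\end{equation}
and Eq.~(\ref{eq:ED}) gives Eq.~(\ref{eq:E2}).

\section{\label{app:lower}Lower bounds}

Here we prove Eqs.~(\ref{eq:lower}) and (\ref{eq:even}). We use only the fact
that $A$ is a real linear map, so the bounds also hold if the unitaries are
replaced by arbitrary unital channels.

\subsection{Condition (i)}

Condition (i) says that $(w,p)\mapsto A(wp^T)$ is a nonsingular bilinear map, a
connection also used in Ref.~\cite{wangxu}. It forces $M\ge n$. A nonsingular
bilinear map $\mathbb R^n\times\mathbb R^n\to\mathbb R^{M+1}$ with $M\ge n$
gives an immersion of $\mathbb{RP}^{n-1}$ in $\mathbb R^M$ \cite{ginsburg}, and
we obtain such a map by appending a zero component.

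Davis proved that $\mathbb{RP}^{2(h+\omega-1)}$ does not immerse in
$\mathbb R^{4h-2\omega}$, where $\omega$ is the number of ones in the binary
expansion of $h\geq1$ \cite{davis}. Take $\ell=\lfloor\log_2n\rfloor$ and
$h=\lfloor(n+1)/2\rfloor-\ell$. Then $\omega\le\ell$ and
$2(h+\omega-1)\le n-1$, so
\begin{equation}
M>4h-2\ell\ge2n-6\log_2n .
\label{eq:davis}
\end{equation}

\subsection{Condition (ii)}

Assume (ii), and put $s=\lfloor r/2\rfloor$. After appending a zero component
to $A$ if necessary, we may write
\begin{equation}
M=2(n-s+l).
\end{equation}
The integer $l$ is nonnegative, because (ii) requires $M\ge2n-r+1$.

The oriented planes $\gamma$ form the quadric $Q\subset\mathbb{CP}^{n-1}$,
which has complex dimension $n-2$. Let $t$ be the class of $\mathcal O(1)$ in
the complex $K$-theory of $Q$. The spaces $V_\gamma$ form a real bundle $V$
with $V\otimes\mathbb C=n(t+t^{-1})$. Let $\pi:F\to Q$ be the bundle of
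$s$-tuples $(S_1,\dots,S_s)$ of mutually orthogonal oriented planes in $V$. It
is a tower of quadric bundles, in which $S_i$ corresponds to an isotropic line
in the complexification of $V\ominus S_1\ominus\dots\ominus S_{i-1}$. Let $z_i$
be the dual of this line.

Restricting $A$ to the $S_i$'s gives a section of $\bigoplus_iz_i^{\oplus M}$.
It vanishes exactly where all the $S_i$'s lie in $\ker A$. The $K$-theory Euler
class of this bundle is
\begin{equation}
\mathcal K=\prod_{i=1}^s(1-z_i^{-1})^M .
\end{equation}

We need two pushforwards, which we compute with rational coefficients. For the
quadric in the projectivization of a bundle with an orthogonal structure and
$K$-theoretic Chern roots $v$, the projective-bundle formula gives
\begin{equation}
\phi(z)\mapsto\oint\frac{\phi(z)(1-z^{-2})}{\prod_v(1-v/z)}\,\frac{dz}{z}.
\end{equation}
Here $\oint$ is the sum of the residues at $z=v$, all of which are formally
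close to 1. Put $a=z+z^{-1}-2$ and $b=t+t^{-1}-2$, and define $a_i$ from $z_i$
in the same way. Since $(1-t/z)(1-t^{-1}/z)=(a-b)/z$ and
$da=(1-z^{-2})\,dz$, step $i$ of the tower is
\begin{equation}
\phi(z_i)\mapsto\oint\phi(z)\,z^{n-i}\,
\frac{\prod_{j<i}(a-a_j)}{(a-b)^n}\,da .
\end{equation}
The map $z\mapsto a$ is a double cover with sheets $z$ and $1/z$. In passing to
a contour in $a$, a factor 1 therefore becomes 2, and a factor $(1+z)/2$
becomes $2(1+a/4)$. We also have $(1-z^{-1})^2=a/z$, and
\begin{equation}
\oint\frac{a^{n-1+k}}{(a-b)^n}\,da=h_kb^k,\qquad
h_k=\binom{n-1+k}{n-1},
\end{equation}
with $h_k=0$ for $k<0$.

Let $\Theta=\prod_iz_i^{M/2-n+i}a_i^{i-1}$, which cancels the remaining powers
of $z_i$. Using $\prod_{j<i}(a_i-a_j)=\det[a_i^{j-1}]$, we obtain
\begin{subequations}
\begin{align}
\pi_*(\Theta\mathcal K)&=2^sb^{sl}\,\Phi(0),\label{eq:push0}\\
\pi_*\Big(\Theta\mathcal K\prod_i\frac{1+z_i}{2}\Big)
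&=2^sb^{sl}\,\Phi(b/4),\label{eq:push1}
\end{align}
\end{subequations}
where
\begin{equation}
\Phi(\beta)=\det\big[h_{l-s+i+j-1}+\beta h_{l-s+i+j}\big]_{i,j=1}^s .
\end{equation}
This is an integer polynomial of degree at most $s$, and it equals 1 if $s=0$.
After its rows are reversed, $\Phi(0)$ is the Jacobi--Trudi determinant of an
$s\times l$ rectangle. The hook-content formula \cite{macdonald} gives
\begin{equation}
|\Phi(0)|=\prod_{i=1}^s\binom{n-i+l}{l}\Big/\binom{s-i+l}{l}\ne0 .
\label{eq:hook}
\end{equation}

\subsection{Even rank}

If $r=2s$, the section has no zeros by (ii), so $\mathcal K=0$.
Equations~(\ref{eq:push0}) and (\ref{eq:hook}) then give $b^{sl}=0$. The Chern
character of $b$ begins with $x^2$, where $x$ is the hyperplane class, and
$x^{n-2}\ne0$ on $Q$. Hence $2sl>n-2$, which is equivalent to $2l\ge c_*$.
(This is a form of the Pontryagin-class obstruction for real degeneracy loci
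\cite{ronga}.)

Before a zero component was appended, $M$ was at least $2n-r+2l-1$. So
$m\ge2n-r+2l$. If $c_*$ is odd, then $2l\ge c_*+1$. This proves
Eq.~(\ref{eq:even}).

\subsection{Odd rank}

If $r=2s+1$, the section may have zeros. We apply an integrality argument of
the kind introduced by Mayer \cite{mayer} to its zero set. For a closed, stably
almost complex manifold $Z$ and any $\zeta\in K(Z)$, the number
$\chi(Z,\zeta)=\int_Z\ch(\zeta)\operatorname{td}(Z)$ is an integer
\cite{atiyah}.

At a zero of the section, (ii) implies that
$\ker A\cap V_\gamma=\bigoplus_iS_i$. Thus $A$ is injective on
$V'=V\ominus\bigoplus_iS_i$ there, and also on a neighborhood of the zero set.
Perturb the section so that it is transverse and its zero set $Z$ lies in this
neighborhood. Then $Z$ is closed and stably almost complex, and
$\chi(Z,\zeta)=\chi(F,\zeta\mathcal K)$ for every rational class $\zeta$ on
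$F$.

On $Z$, the orthogonal complement $E$ of $A(V')$ in $\mathbb R^M$ is a real
bundle of rank $2l$. It satisfies
$E\oplus V\cong\mathbb R^M\oplus\bigoplus_iS_i$. It therefore has a
spin$^c$ structure with class $c_E=\sum_ic_1(z_i)-nx$. The associated spinor
bundle has Chern character $e^{c_E/2}\prod_{k=1}^l2\cosh(y_k/2)$, where
$\pm y_k$ are the Chern roots of $E\otimes\mathbb C$ \cite{lawson}. The product
of the $\cosh(y_k/2)$ is stable and multiplicative, so this character equals
that of
\begin{equation}
\Delta=2^l\Big(\frac{1+t}{2}\Big)^{-n}\prod_i\frac{1+z_i}{2}.
\end{equation}
By Eq.~(\ref{eq:push1}), for every $\zeta\in K(Q)$ the number
\begin{equation}
\chi(Z,\zeta\Theta\Delta)=
2^{l+s}\chi\Big(Q,\ \zeta\Big(\frac{1+t}{2}\Big)^{-n}b^{sl}\Phi(b/4)\Big)
\label{eq:int}
\end{equation}
is an integer.

Put $T=t-1$ and $\tau=T/2$, so that $b=T^2/t$. The Riemann--Roch formula for a
quadric says that $\chi(Q,\phi(t))$ is the coefficient of $T^{n-2}$ in
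$\phi(t)(1+t)t^{n-3}$. Define
\begin{equation}
\Psi(\tau)=t^s\Phi(\tau^2/t),\qquad
\frac{\Psi(\tau)}{(1+\tau)^{n-1}}=\sum_jg_j\tau^j .
\end{equation}
Here $\Psi$ is an integer polynomial of degree at most $2s$, and
$g_0=\Phi(0)$. Let $j_0=n-2-2sl$. For $0\le j\le j_0$, the choice
$\zeta=T^{j_0-j}t^{sl+s+3-n}$ makes Eq.~(\ref{eq:int}) equal to
$2^{l+s+1-j}g_j$. If $\nu$ denotes the exponent of 2 in an integer, we conclude
that
\begin{equation}
\nu(g_j)\ge j-l-s-1\qquad(0\le j\le j_0).
\label{eq:nu}
\end{equation}

We now show that this implies
\begin{equation}
rl\ge n-(s+1)\log_2(16n).
\label{eq:rl}
\end{equation}
The inequality is immediate if $l>n$ or $j_0<2s$, so assume neither. Put
$q=n-1-2s\ge1$, and write $\Psi=\sum_{k=0}^{2s}\psi_k(1+\tau)^{2s-k}$ with
integers $\psi_k$. In terms of rising factorials,
\begin{align}
(-1)^j(q)_{2s}\,g_j&=\binom{q+j-1}{j}B(j),\nonumber\\
B(j)&=\sum_{k=0}^{2s}\psi_k\,(q+j)_k\,\frac{(q)_{2s}}{(q)_k}.
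\end{align}
The function $B$ is an integer polynomial of degree at most $2s$, with
$B(0)=(q)_{2s}\Phi(0)$. By Newton's interpolation formula, $B(0)$ is an integer
combination of the values of $B$ at any $2s+1$ consecutive integers. Hence some
$j$ with $j_0-2s\le j\le j_0$ has $\nu(B(j))\le\nu(B(0))$. For this $j$,
\begin{align}
\nu(g_j)&\le\nu\binom{q+j-1}{j}+\nu(\Phi(0))\nonumber\\
&\le(s+1)\log_2(2n),
\end{align}
where we used Eq.~(\ref{eq:hook}) and Kummer's bound
$\nu\binom{N}{k}\le\log_2N$. On the other hand, Eq.~(\ref{eq:nu}) gives
$\nu(g_j)\ge n-rl-3(s+1)$. Together these prove Eq.~(\ref{eq:rl}).

Before a zero component was appended, $M$ was at least $2n-r+2l$. Since
$2(s+1)\le2r$ and $c_*\le2n/r+1$, Eq.~(\ref{eq:rl}) gives
\begin{equation}
m\ge(2n-r+1+c_*)-2\log_2n-9 .
\label{eq:odd}
\end{equation}
For $d\ge3$ we have $2\log_2n+9\le6\log_2n<12\log_2d$. Thus
Eqs.~(\ref{eq:even}), (\ref{eq:davis}) and (\ref{eq:odd}) prove
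Eq.~(\ref{eq:lower}). For $d=2$ its right-hand side is negative, and there is
nothing to prove.

\end{document}
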